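\documentclass[12pt]{article}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\def \le {\leqslant}
\def \ge {\geqslant}
\def \Re {\operatorname{Re}}
\def \Im {\operatorname{Im}}
\def \E {\mathbb{E}}
\def \B {\mathcal{B}}

\begin{document}

\centerline{\bf On Salem's problem for the Minkowski question mark function $?(x)$}
\centerline{\bf and Euler's pentagonal numbers}
\vskip+1.0cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}

Let $d_n=\int_0^1e^{2\pi inx}\,d?(x)$. Salem asked in 1943 whether $d_n\to0$, and Jordan and Sahlsten proved that $d_n$ decays like a power of $n$. In mean square $d_n$ has the order $n^{-0.422^+}$, and Alkauskas conjectured that this exponent also governs the individual coefficients. We disprove this conjecture by showing that $d_n$ correlates with the coefficients of Euler's product $\prod(1-z^m)$. There are constants $c>0$ and $\beta_0\in(0.285,\,0.3)$ such that $(-1)^kd_n\ge c\,n^{-\beta_0}$ for infinitely many pentagonal numbers $n=k(3k-1)/2$. In particular, the Fourier dimension of the measure $d?(x)$ is less than $0.6$. The same holds for its restriction to any interval.
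\vskip+1.0cm

{\bf 1.\,\,\, The function $?(x)$ and Salem's problem.}\,\,\,
For an irrational $x=[0;a_1,a_2,...]$ the Minkowski function is given by
$$
?(x)=2\sum_{t\ge1}(-1)^{t+1}2^{-(a_1+...+a_t)}.
$$
It extends to an increasing homeomorphism of $[0,1]$, and $?(1-x)=1-?(x)$. We denote the measure $d?(x)$ by $\mu$. The Stern--Brocot sequence $F_n$, obtained from $\{\frac01,\frac11\}$ by inserting mediants $n$ times, divides $[0,1]$ into $2^n$ intervals of equal $\mu$-measure.

The measure $\mu$ is singular. Its local behaviour is by now well understood. Dushistova and Moshchevitin \cite{DM} found the best possible conditions on the mean of the partial quotients which force $?'(x)=+\infty$ or $?'(x)=0$; see \cite{DKM} for refinements. Much less is known about the Fourier--Stieltjes coefficients
$$
d_n=\int_0^1e(nx)\,d\mu(x),\qquad e(z)=e^{2\pi iz},
$$
which are real by the symmetry of $?(x)$. Salem \cite{SA} asked whether they tend to zero. The quantitative form of his problem is to find
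$$
\beta_*=\sup\{\beta\ge0:\,\,d_n=O(n^{-\beta})\}.
$$

{\bf 2.\,\,\, Notation and the constant $\beta_0$.}\,\,\,
All complex powers are principal values. We put
$$
\theta=\frac{\pi}{12},\qquad \omega=e^{i\theta},\qquad
n_k=\frac{k(3k-1)}2,\qquad \lambda_k=n_k+\frac1{24}\qquad(k\in\mathbb Z).
$$
The pentagonal numbers $n_k$ are distinct, and $O(\sqrt N)$ of them do not exceed $N$.

Let $M_0(z)=\frac z{1+z}$ and $M_1(z)=\frac1{2-z}$. For a word $w=w_1...w_n$ in the letters $0,1$, possibly empty, write $|w|=n$, $M_w=M_{w_1}\circ...\circ M_{w_n}$ and $I_w=M_w([0,1])$. The intervals $I_w$ with $|w|=n$ are those into which $F_n$ divides $[0,1]$. Since $?(M_l(t))=(l+?(t))/2$ for $l=0,1$, every bounded Borel function $F$ satisfies
\begin{equation}
\int_{I_w}F\,d\mu=2^{-|w|}\int_0^1F(M_w(t))\,d\mu(t). \label{self}
\end{equation}
If $I_w=[\frac pq,\frac{p'}{q'}]$ in lowest terms, then $p'q-pq'=1$ and
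$$
M_w(z)=\frac{p(1-z)+p'z}{j_w(z)},\qquad j_w(z)=q(1-z)+q'z=m_w\bigl(1+u_w(2z-1)\bigr),
$$
where
$$
m_w=\frac{q+q'}2,\qquad u_w=\frac{q'-q}{q'+q}.
$$
Appending $0$ or $1$ to $w$ replaces $(q,q')$ by $(q,q+q')$ or $(q+q',q')$ respectively. Hence, with
$$
T(u)=\frac{1+u}{3-u},\qquad c(u)=\frac{3-u}2,
$$
we have
\begin{equation}
u_{w0}=T(u_w),\quad m_{w0}=c(u_w)m_w,\qquad u_{w1}=-T(-u_w),\quad m_{w1}=c(-u_w)m_w. \label{rec}
\end{equation}
Induction also shows that for $|w|=n$
\begin{equation}
1+\frac n2\le m_w\le2^n,\qquad \frac1{n+1}\le\frac{q'}q\le n+1. \label{size}
\end{equation}

Let $\B$ be the space of continuously differentiable functions $\varphi:(-1,1)\to\mathbb C$ for which the seminorm
$$
\|\varphi\|=\sup_{|u|<1}(1-u^2)|\varphi'(u)|
$$
is finite. It is a Banach space with the norm $|\varphi(0)|+\|\varphi\|$. Let $\B_0$ be its subspace defined by $\varphi(0)=0$. Integration and (\ref{size}) give
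\begin{equation}
|\varphi(u)-\varphi(0)|\le\frac{\|\varphi\|}2\log\frac{1+|u|}{1-|u|},\qquad
|\varphi(u_w)-\varphi(0)|\le\frac{|w|}2\,\|\varphi\|. \label{grow}
\end{equation}
For a complex $\kappa$ define the operator
$$
(P_\kappa\varphi)(u)=\frac12\Bigl(\overline\omega\,c(u)^\kappa\varphi(T(u))+\omega\,c(-u)^\kappa\varphi(-T(-u))\Bigr).
$$
Let $\kappa_0$ be the least $\kappa\ge0$ for which the equation $P_\kappa\varphi=\varphi$ has a nonzero solution in $\B$. In section 5 we show that $\kappa_0$ exists and that
\begin{equation}
0.07<\kappa_0<0.1. \label{MAIN}
\end{equation}
Our constants are
$$
\beta_0=\frac14+\frac{\kappa_0}2\in(0.285,\,0.3),\qquad s_0=\frac12-\beta_0\in(0.2,\,0.215).
$$

{\bf 3.\,\,\, Results by T. Jordan, T. Sahlsten and G. Alkauskas.}\,\,\,
Salem's original question was answered in \cite{JS} by a development of Kaufman's method \cite{KA}.

{\bf Theorem A.}\,\,\,{\it One has $\beta_*>0$.}

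The bounds closest to our subject are in the recent paper \cite{AL}. They involve the correlation dimension of $\mu$,
$$
D_2=-\lim_{N\to\infty}\frac1{\log N}\log\sum_{j=1}^{N}\left(?\Bigl(\frac{j}N\Bigr)-?\Bigl(\frac{j-1}N\Bigr)\right)^2 .
$$

{\bf Theorem B.}\,\,\,{\it The limit $D_2$ exists, and for $X\ge1$
$$
\frac1X\int_{-X}^X\left|\int_0^1e(tx)\,d\mu(x)\right|^2dt\asymp X^{-D_2}.
$$
Moreover, $0.0472\le\beta_*\le D_2/2$.}

The numerical value given in \cite{AL} is $D_2/2=0.4223^+$. On the basis of the mean square law Alkauskas proposes there, cautiously, the following answer to the quantitative problem.

{\bf Conjecture.}\,\,\,{\it $\beta_*=D_2/2$.}

We shall not rely on the numerical value of $D_2$. By \cite{SA} the function $?(x)$ satisfies the H\"older condition of order $\alpha=\log2/(2\log\frac{1+\sqrt5}2)=0.7202^+$. So the sum in the definition of $D_2$ is $O(N^{-\alpha})$, and
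\begin{equation}
D_2/2\ge\alpha/2>0.36. \label{D2}
\end{equation}

{\bf 4.\,\,\, New results.}\,\,\,
The coefficients with pentagonal indices turn out to be biased towards the signs in Euler's identity
$$
\prod_{m\ge1}(1-z^m)=\sum_{k\in\mathbb Z}(-1)^kz^{n_k}=1-z-z^2+z^5+z^7-... .
$$

{\bf Theorem 1.}\,\,\,{\it With the constant $\beta_0$ from section 2,
$$
\limsup_{N\to\infty}\,\frac1{N^{1/2-\beta_0}}\sum_{k:\,n_k\le N}(-1)^kd_{n_k}>0 .
$$}

{\bf Theorem 2.}\,\,\,{\it

1. There is a constant $c_0>0$ such that
$$
(-1)^kd_{n_k}\ge c_0\,n_k^{-\beta_0}
$$
for infinitely many $k$.

2. For infinitely many $N$, at least $N^{1/5}$ of the pentagonal numbers $n\le N$ satisfy $|d_n|>n^{-0.3}$.}

{\bf Theorem 3.}\,\,\,{\it Let $J\subset[0,1]$ be an interval of positive length and let $\beta>\beta_0$. Then $\int_Je(tx)\,d\mu(x)$ is not $O(|t|^{-\beta})$ as $|t|\to\infty$.}

From Theorem 2 and (\ref{D2}) we immediately get the following statement.

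{\bf Corollary.}\,\,\,{\it One has $\beta_*\le\beta_0<0.3<D_2/2$. So the Conjecture is false, and the Fourier dimension of $\mu$ is less than $0.6$.}

We do not determine $\beta_*$. It seems natural to ask whether $\beta_*=\beta_0$.

Let us describe the idea of the proof. At the height $\Im z=1/N$ the Dedekind function $\eta(z)$ typically has size $N^{1/4}$, although only about $N^{1/2}$ terms of its Fourier series matter. If there were no cancellation in $\int\eta(x+i/N)\,d\mu(x)$, some coefficient of $\mu$ would have size $N^{-1/4}$. Each step down the Stern--Brocot tree turns the multiplier of $\eta$ through the angle $\pm\theta$, and $\cos\theta=0.9659^+$ is close to one. So the cancellation is weak, and $\kappa_0$ measures it. The weights in $P_\kappa$ are complex, so it has to be proved that the resulting main term does not vanish. This is done in Lemma 3.

Several ingredients are classical. Theta sums were analysed by continued fractions in \cite{HL}. The multiplier of $\eta$ is related to the alternating sum of the partial quotients through Dedekind sums \cite{HI}. Integrals of a theta function along vertical lines are used for Riemann's nondifferentiable function in \cite{DU}. The equation $P_\kappa\varphi=\varphi$ is a twisted relative of the three-term equations of \cite{LZ} and \cite{AL2}.

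{\bf 5.\,\,\, The proof of inequalities (\ref{MAIN}).}\,\,\,
For $\psi\in\B_0$ put
$$
\ell_\kappa\psi=(P_\kappa\psi)(0),\qquad R_\kappa\psi=P_\kappa\psi-\ell_\kappa\psi .
$$
Put also $r_\kappa=P_\kappa1-(P_\kappa1)(0)$, and note that $(P_\kappa1)(0)=(3/2)^\kappa\cos\theta$.

{\bf Lemma 1.}\,\,\,{\it

1. If $\Re\kappa\le0.1$ and $\psi\in\B_0$, then
$$
\|R_\kappa\psi\|\le(0.521+0.174|\kappa|)\,\|\psi\|,\qquad|\ell_\kappa\psi|\le0.361\,\|\psi\|.
$$

2. If $0\le\kappa\le0.1$, then $\|r_\kappa\|\le0.09\,\kappa$ and $\ell_\kappa r_\kappa\ge0$.}

{\bf Proof.}

For $|u|<1$ we have $0<T(u)<1$, $1<c(u)<2$ and
$$
\frac{(1-u^2)T'(u)}{1-T(u)^2}=\frac{1+u}2,\qquad\frac{1+T(u)}{1-T(u)}=\frac2{1-u}.
$$
Let $\|\psi\|=1$. Differentiate $P_\kappa\psi$ and multiply by $1-u^2$. By concavity, the terms containing $\psi'$ contribute at most
$$
\frac12\left(\frac{1+u}2\,c(u)^{0.1}+\frac{1-u}2\,c(-u)^{0.1}\right)\le\frac12\left(\frac{3-u^2}2\right)^{0.1}<0.521 .
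$$
Here and below we use $1.0413<(3/2)^{0.1}<1.0414$. By (\ref{grow}) the remaining terms contribute at most
$$
\frac{|\kappa|}4(1-u^2)\bigl(|\psi(T(u))|+|\psi(-T(-u))|\bigr)\le\frac{|\kappa|}8(1-u^2)\log\frac4{1-u^2}\le\frac{\log4}8|\kappa|,
$$
and $\frac{\log4}8<0.174$. Further, $T(0)=\frac13$ and $|\psi(\pm\frac13)|\le\frac{\log2}2$. So $|\ell_\kappa\psi|\le1.0414\cdot\frac{\log2}2<0.361$. This gives statement 1.

Now let $0\le\kappa\le0.1$. We have
$$
r_\kappa(u)=\frac12\Bigl(\frac32\Bigr)^\kappa\Bigl(\overline\omega\bigl((1-\tfrac u3)^\kappa-1\bigr)+\omega\bigl((1+\tfrac u3)^\kappa-1\bigr)\Bigr).
$$
Let $E_+$ and $E_-$ be the even and the odd part of $(1-\frac u3)^{\kappa-1}$. Then
$$
r_\kappa'=\frac\kappa3\Bigl(\frac32\Bigr)^\kappa(iE_+\sin\theta-E_-\cos\theta).
$$
The Taylor coefficients of $(1-v)^{\kappa-1}$ lie in $[0,1]$. Therefore $|E_+|\le(1-\frac{u^2}9)^{-1}$ and $|E_-|\le\frac{|u|}3(1-\frac{u^2}9)^{-1}$. As $\cot\theta<4$, we get
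$$
(1-u^2)\,|iE_+\sin\theta-E_-\cos\theta|\le\sin\theta\,\frac{(1-u^2)(1+\frac89u^2)}{1-\frac19u^2}\le\sin\theta<0.259 .
$$
So $\|r_\kappa\|\le\frac13\cdot1.0414\cdot0.259\,\kappa\le0.09\,\kappa$. Finally, the inequality $y^\kappa-1\ge\kappa\log y$ gives
$$
2\Bigl(\frac23\Bigr)^{2\kappa}\ell_\kappa r_\kappa=\frac{\sqrt3}2\left(\Bigl(\frac89\Bigr)^\kappa-1\right)+\Bigl(\frac{10}9\Bigr)^\kappa-1
\ge\kappa\left(\log\frac{10}9-\frac{\sqrt3}2\log\frac98\right).
$$
The last bracket is positive, since $\log\frac{10}9>0.105$ and $\frac{\sqrt3}2\log\frac98<0.103$.

This proves Lemma 1.

By Lemma 1 the operator $I-R_\kappa$ is invertible on $\B_0$ when $\Re\kappa\le0.1$ and $|\kappa|\le1$. For such $\kappa$ we define
$$
\Lambda_\kappa=\ell_\kappa(I-R_\kappa)^{-1},\qquad\varphi_\kappa=1+(I-R_\kappa)^{-1}r_\kappa,
$$
$$
\Delta(\kappa)=1-\Bigl(\frac32\Bigr)^\kappa\cos\theta-\Lambda_\kappa r_\kappa .
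$$
For $0\le\kappa\le0.1$ the norm of $R_\kappa$ is at most $0.54$. So in this range
\begin{equation}
|\Lambda_\kappa\psi|\le\frac{0.361}{0.46}\|\psi\|\le0.785\,\|\psi\|,\qquad\|\varphi_\kappa\|\le\frac{0.009}{0.46}<0.02 . \label{LAM}
\end{equation}

Given $g\in\B$, consider the equation
\begin{equation}
Z=g+P_\kappa Z. \label{EQ}
\end{equation}
Write $Z=Z(0)+\psi$ and $g=g(0)+g^0$. Then (\ref{EQ}) splits into
$$
\psi=g^0+Z(0)r_\kappa+R_\kappa\psi,\qquad Z(0)=g(0)+Z(0)(P_\kappa1)(0)+\ell_\kappa\psi .
$$
So it is equivalent to the pair of equations
\begin{equation}
Z=Z(0)\varphi_\kappa+(I-R_\kappa)^{-1}g^0,\qquad\Delta(\kappa)Z(0)=g(0)+\Lambda_\kappa g^0 . \label{SOL}
\end{equation}
Taking $g=0$, we see that $P_\kappa$ has a nonzero fixed vector exactly when $\Delta(\kappa)=0$.

Call a function {\it symmetric} if $\varphi(-u)=\overline{\varphi(u)}$. For real $\kappa$ the operator $P_\kappa$ preserves this property. Hence $\Lambda_\kappa$ is real on symmetric functions, and $\Delta$ is a real continuous function on $[0,0.1]$. We have $0.9659<\cos\theta<0.966$ and $(3/2)^{0.07}<1.029$. So for $0\le\kappa\le0.07$
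$$
\Delta(\kappa)\ge1-1.029\cdot0.966-0.785\cdot0.09\cdot0.07>0.001 .
$$
For $\kappa=0.1$ we use $\Lambda_\kappa r_\kappa=\ell_\kappa r_\kappa+\Lambda_\kappa R_\kappa r_\kappa$ and $\ell_\kappa r_\kappa\ge0$ to get
$$
\Delta(0.1)\le1-1.0413\cdot0.9659+0.785\cdot0.54\cdot0.009<-0.001 .
$$
This proves (\ref{MAIN}). We have also shown that
\begin{equation}
\Delta(\kappa_0)=0,\qquad\Delta(\kappa)>0\quad\text{for }0\le\kappa<\kappa_0 . \label{DEL}
\end{equation}

{\bf 6.\,\,\, A lemma on the Dedekind function and the Stern--Brocot tree.}\,\,\,
We need the following standard facts (see \cite{AP}). In the upper half-plane the function $\eta(z)=\sum_k(-1)^ke(\lambda_kz)$ satisfies
$$
\eta(z+1)=\omega\,\eta(z),\qquad\eta(-1/z)=(-iz)^{1/2}\eta(z),\qquad\eta(z)\ll(\Im z)^{-1/4}.
$$
Put $H(z)=e(-\frac1{48})\eta(z)$. Writing $M_0(z)=-1/(-1-1/z)$ and $M_1(z)=-1/(z-2)$, we find
$$
H(M_0(z))=\overline\omega\,(1+z)^{1/2}H(z),\qquad H(M_1(z))=\omega\,(2-z)^{1/2}H(z).
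$$
Let $\varepsilon_w=\omega^{l}$, where $l$ is the number of ones in $w$ minus the number of zeros. By induction
\begin{equation}
H(M_w(z))=\varepsilon_w\,j_w(z)^{1/2}H(z). \label{MOD}
\end{equation}
No extra sign appears here. Indeed, $j_{w0}(z)^{1/2}$ and $j_w(M_0(z))^{1/2}(1+z)^{1/2}$ are holomorphic in the upper half-plane, have equal squares, and have positive limits as $z\to\frac12$. The same applies to the letter $1$.

From now on $s$ and $\kappa$ are always related by
$$
\kappa=\frac12-2s .
$$
Thus $s_0$ corresponds to $\kappa_0$, and the convex domain
$$
\Omega=\left\{s:\,\,\Re s>\tfrac15,\,\,|s-\tfrac14|<\tfrac12\right\}
$$
corresponds to $\Re\kappa<0.1$, $|\kappa|<1$. Put $h(Y)=H(\frac{1+iY}2)$. For $|u|<1$, $|U|\le1$ and $s\in\Omega$ define
$$
K_s(u,U)=2^{-s}\int_{1/\sqrt3}^{\sqrt3}h(Y)\,Y^{s-1}(1+iuY)^{-s-\frac12}\Bigl(1+\frac{iU}Y\Bigr)^{s-1}(1+uU)^{1-s}\,dY .
$$
This function is uniformly bounded, and it is holomorphic in $s$. Let $\rho=\frac{1+i\sqrt3}2$, and for $x\in[0,1]$ put
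$$
W_s(x)=\int_0^\infty H(x+iy)\,y^{s-1}dy,\qquad
V_s(x)=\frac1i\int_\rho^{\rho+i\infty}H(z)\Bigl(\frac{z-x}i\Bigr)^{s-1}dz .
$$
The function $V_s(x)$ is entire in $s$ and continuous in $(s,x)$.

{\bf Lemma 2.}\,\,\,{\it Let $\frac12<s<\frac34$ and let $x\in(0,1)$ be irrational. Then
$$
W_s(x)=V_s(x)+\sum_{w:\,x\in I_w}\varepsilon_w\,m_w^\kappa\,K_s\bigl(u_w,\,2M_w^{-1}(x)-1\bigr),
$$
where the words are taken in order of increasing length.}

{\bf Proof.}

Let $w$ be the word of length $n$ with $x\in I_w$. Put $z_n=M_w(\rho)$, $t=M_w^{-1}(x)$ and $U=2t-1$. We integrate the holomorphic form $H(z)(\frac{z-x}i)^{s-1}\frac{dz}i$. By Cauchy's theorem the vertical ray from $x$ can be replaced by the straight segment from $x$ to $z_n$, followed by a path through $z_{n-1},...,z_0=\rho$ and by the vertical ray from $\rho$. This is legitimate because $H$ decays exponentially at $i\infty$ and the integrand is $O(|z-x|^{s-5/4})$ in each non-tangential sector at $x$. The last ray gives $V_s(x)$.

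For every $\tau$ in the upper half-plane
\begin{equation}
M_w(\tau)-x=\frac{\tau-t}{j_w(\tau)j_w(t)} . \label{DIF}
\end{equation}
We have $j_w(t)\ge1$ and $m_w\le|j_w(\rho)|\le2m_w$. Hence $|z_n-x|\le m_w^{-1}$ and $\Im z_n\gg m_w^{-2}$. So the integral over the segment from $x$ to $z_n$ is
$$
\ll(\Im z_n)^{-1/4}|z_n-x|^s\ll m_w^{1/2-s},
$$
which tends to zero by (\ref{size}).

It remains to compute the integral from $z_{n+1}$ to $z_n$. The point $\rho$ was chosen because
$$
M_0(\rho)=M_1(\rho)=\frac12\Bigl(1+\frac i{\sqrt3}\Bigr).
$$
So, whatever the next letter is, we can use the path $z=M_w(\tau)$ with $\tau=\frac{1+iY}2$ and $1/\sqrt3\le Y\le\sqrt3$. On this path
$$
\frac{\tau-t}i=\frac{Y+iU}2,\quad j_w(\tau)=m_w(1+iu_wY),\quad j_w(t)=m_w(1+u_wU),\quad\frac{dz}i=\frac{dY}{2j_w(\tau)^2}.
$$
The first two numbers have positive real part, and the third is positive. Therefore the principal power of $\frac{z-x}i$ factors according to (\ref{DIF}). Together with (\ref{MOD}) this shows that the integral equals $\varepsilon_wm_w^{1/2-2s}K_s(u_w,U)$.

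This proves Lemma 2.

{\bf 7.\,\,\, A lemma on the sign of the main term.}\,\,\,
In this section $U=2t-1$ is a random variable, with $t$ distributed according to $\mu$. Its law is symmetric, and (\ref{self}) gives
$$
\E U^2=\E\,\frac{T(U)^2+T(-U)^2}2 .
$$
The Taylor coefficients of $T$ are nonnegative, and the even part of $T^2$ equals $\frac19$ at $0$ and $\frac12$ at $1$. So this even part is at most $\frac19+\frac7{18}u^2$ on $[-1,1]$. It follows that
\begin{equation}
\E U^2\le\frac2{11}. \label{VAR}
\end{equation}

For $s\in\Omega$ put
$$
g_s(u)=\E K_s(u,U),\qquad A(s)=g_s(0)+\Lambda_\kappa\bigl(g_s-g_s(0)\bigr).
$$
Differentiation under the integral sign gives $g_s'(u)\ll(1-|u|)^{-3/4}$ uniformly in $\Omega$. So the family $g_s$ is bounded in $\B$. The values $g_s(u)$ and $g_s'(u)$ are holomorphic in $s$, and then Cauchy's formula shows that $s\mapsto g_s$ is holomorphic as a map into $\B$. For the same reason $r_\kappa$, $\ell_\kappa$ and $R_\kappa$ are holomorphic in norm. Hence $\varphi_\kappa$, $\Delta(\kappa)$ and $A(s)$ are holomorphic for $s\in\Omega$.

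{\bf Lemma 3.}\,\,\,{\it For $0.2<s\le0.215$ one has $A(s)>0$. In particular $A(s_0)>0$.}

{\bf Proof.}

Put $a=1-s<0.8$. Then
$$
g_s(u)=\int_{1/\sqrt3}^{\sqrt3}\varrho(Y)\,\gamma_Y(u)\,dY,\qquad\varrho(Y)=2^{-s}h(Y)Y^{-a},
$$
where
$$
\gamma_Y(u)=(1+iuY)^{-s-\frac12}G_Y(u),\qquad G_Y(u)=\E\Bigl[\Bigl(1+\frac{iU}Y\Bigr)^{-a}(1+uU)^a\Bigr].
$$

First we check that $\varrho$ is positive and decreasing. With $v=e^{-\pi Y}<\frac15$ we have
$$
h(Y)=e^{-\pi Y/24}\sum_k(-1)^k(-v)^{n_k}=e^{-\pi Y/24}(1+v-v^2-v^5-...).
$$
On $[0,\frac15]$ the derivative of the last series is at least $1-\sum_{n\ge2}nv^{n-1}=2-(1-v)^{-2}>0$. So the series is positive and increases with $v$, and the claim follows.

Next we estimate $G_Y$. For real $y$ the function $(1+iy)^{-a}$ and its first two derivatives are bounded in absolute value by $1$, $a$ and $a(a+1)$ respectively. By Jensen's inequality $|G_Y(u)|\le\E(1+uU)^a\le1$. The number $G_Y(0)$ is real, and Taylor's formula with (\ref{VAR}) gives
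\begin{equation}
\gamma_Y(0)=G_Y(0)\ge1-\frac{a(a+1)}2\cdot\frac{\E U^2}{Y^2}\ge1-\frac{0.131}{Y^2}. \label{G0}
\end{equation}
Further, $G_Y'(u)=a\,\E\bigl[U(1+iU/Y)^{-a}(1+uU)^{-s}\bigr]$, whence
$$
|G_Y'(u)|\le\frac{a^2}Y\,\E\bigl[U^2(1+uU)^{-s}\bigr]+a\,\bigl|\E\bigl[U(1+uU)^{-s}\bigr]\bigr|.
$$
Expand $(1+uU)^{-s}$ in powers of $uU$. All coefficients after the constant term have absolute value at most $s$. The odd moments of $U$ vanish, and the even moments of positive order are at most $\E U^2$. Therefore
$$
(1-u^2)|G_Y'(u)|\le\Bigl(\frac{a^2}Y+as\Bigr)\E U^2\le\frac{0.117}Y+0.032 .
$$
The factor $(1+iuY)^{-s-1/2}$ is bounded by $1$, and its derivative in $u$ is bounded by $0.715\,Y$. So
\begin{equation}
\|\gamma_Y\|\le0.715\,Y+\frac{0.117}Y+0.032 . \label{G1}
\end{equation}

The function $g_s$ is symmetric, so $A(s)$ is real. From (\ref{LAM}), (\ref{G0}) and (\ref{G1}) we obtain
$$
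A(s)\ge g_s(0)-0.785\,\|g_s\|\ge\int_{1/\sqrt3}^{\sqrt3}\varrho(Y)Q(Y)\,dY,
$$
where
$$
Q(Y)=0.97-0.57\,Y-\frac{0.1}Y-\frac{0.14}{Y^2}.
$$
The function $Q$ is concave, $Q(1/\sqrt3)>0.04$ and $Q(\sqrt3)<0$. So on our interval it changes sign exactly once, from plus to minus, at some point $Y_0$. Since $\varrho$ decreases, $(\varrho(Y)-\varrho(Y_0))Q(Y)\ge0$. Consequently
$$
\frac{A(s)}{\varrho(Y_0)}\ge\int_{1/\sqrt3}^{\sqrt3}Q(Y)\,dY=0.83\cdot\frac2{\sqrt3}-0.76-0.1\log3>0.08 .
$$

This proves Lemma 3.

{\bf 8.\,\,\, A lemma on the pentagonal Dirichlet series.}\,\,\,
For $\Re s>\frac12$ put
$$
L(s)=\sum_{k\in\mathbb Z}(-1)^kd_{n_k}\lambda_k^{-s}.
$$

{\bf Lemma 4.}\,\,\,{\it The function $L$ continues meromorphically to $\Omega$. It is regular and real at every real point $s>s_0$, and
$$
\liminf_{s\to s_0+}\,(s-s_0)L(s)>0 .
$$}

{\bf Proof.}

By (\ref{SOL}) the function
\begin{equation}
Z_s=\frac{A(s)}{\Delta(\kappa)}\,\varphi_\kappa+(I-R_\kappa)^{-1}\bigl(g_s-g_s(0)\bigr) \label{ZS}
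\end{equation}
satisfies $Z_s=g_s+P_\kappa Z_s$. It is meromorphic in $\Omega$ with values in $\B$.

Put $b_w=2^{-|w|}\varepsilon_wm_w^\kappa$. By (\ref{rec}), for every function $\varphi$
\begin{equation}
b_w\,(P_\kappa\varphi)(u_w)=b_{w0}\,\varphi(u_{w0})+b_{w1}\,\varphi(u_{w1}). \label{STEP}
\end{equation}
By (\ref{size}) we have
\begin{equation}
|b_w|\le2^{-0.9|w|}\qquad(s\in\Omega). \label{B1}
\end{equation}

Suppose for the moment that $\frac12<s<\frac34$ and $\Delta(\kappa)\neq0$. Then $\kappa<-\frac12$. As $m_w\ge\sqrt{qq'}=|I_w|^{-1/2}$, Jensen's inequality gives
\begin{equation}
\sum_{|w|=n}|b_w|\le2^{-n}\sum_{|w|=n}|I_w|^{1/4}\le2^{-n/4}. \label{B2}
\end{equation}
Write $w\succeq v$ if the word $w$ begins with the word $v$. Iterating the equation for $Z_s$ by means of (\ref{STEP}), we get
\begin{equation}
\sum_{w\succeq v}b_w\,g_s(u_w)=b_v\,Z_s(u_v). \label{TAIL}
\end{equation}
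Indeed, the remainder at level $n$ is $O(n2^{-n/4})$ by (\ref{grow}) and (\ref{B2}).

Let $f(x)=e(\frac1{48}-\frac x{24})$. Then
$$
f(x)H(x+iy)=\sum_k(-1)^ke(n_kx)\,e^{-2\pi\lambda_ky}.
$$
Integrating termwise, and then using Lemma 2, (\ref{self}) and (\ref{B2}), we obtain
$$
\frac{\Gamma(s)}{(2\pi)^s}L(s)=\int fW_s\,d\mu=\int fV_s\,d\mu+\sum_wb_w\int_0^1f(M_w(t))\,K_s(u_w,2t-1)\,d\mu(t).
$$
Let $\xi_w$ be the midpoint of $I_w$, and replace $f(M_w(t))$ by $f(\xi_w)$. The error in the term with index $w$ is holomorphic in $\Omega$ and is $O(2^{-0.9|w|}|I_w|)$ there, by (\ref{B1}). These bounds are summable over all words. So
\begin{equation}
\frac{\Gamma(s)}{(2\pi)^s}L(s)=\sum_wb_w\,f(\xi_w)\,g_s(u_w)+E_1(s), \label{L1}
\end{equation}
where $E_1$ is holomorphic in $\Omega$.

Put $\delta_\emptyset=f(\frac12)=1$, and $\delta_{vl}=f(\xi_{vl})-f(\xi_v)$ for $l=0,1$. Then $f(\xi_w)$ is the sum of $\delta_v$ over all $v$ with $w\succeq v$. Since $|f'|=\frac\pi{12}$ and $|\xi_{v0}-\xi_v|+|\xi_{v1}-\xi_v|=\frac12|I_v|$, we have
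\begin{equation}
\sum_{|v|=n}|\delta_v|\le\frac\pi{24}\qquad(n\ge1). \label{DV}
\end{equation}
By (\ref{grow}), (\ref{B1}) and (\ref{DV}) the formula
$$
\Phi_\kappa\varphi=\sum_v\delta_v\,b_v\,\varphi(u_v)
$$
defines a bounded linear functional on $\B$, which is holomorphic for $s\in\Omega$. By (\ref{B2}) we may change the order of summation in (\ref{L1}), and then (\ref{TAIL}) shows that the sum there equals $\Phi_\kappa Z_s$. In view of (\ref{ZS}),
\begin{equation}
\frac{\Gamma(s)}{(2\pi)^s}L(s)=\frac{A(s)}{\Delta(\kappa)}\,\Phi_\kappa\varphi_\kappa+E_2(s), \label{L2}
\end{equation}
where $E_2$ is holomorphic in $\Omega$.

This formula continues $L$ to $\Omega$. By (\ref{DEL}) the continuation is regular for real $s>s_0$. It is real there because it is real for $s>\frac12$.

For $0\le\kappa\le0.1$, inequalities (\ref{grow}) and (\ref{LAM}) give $|\varphi_\kappa(u_v)|\le1.01^{|v|}$. Since $\varphi_\kappa(0)=1$ and $1.01\cdot2^{-0.9}<0.55$, we have
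$$
|\Phi_\kappa\varphi_\kappa-1|\le\frac\pi{24}\sum_{n\ge1}0.55^n<0.2 .
$$
By Lemma 3, $A(s_0)>0$. By (\ref{DEL}), $0<\Delta(\kappa)\ll s-s_0$ as $s\to s_0+$. It remains to take real parts in (\ref{L2}).

This proves Lemma 4.

{\bf 9.\,\,\, The proof of Theorem 1.}\,\,\,
We use Landau's theorem (\cite{MV}, Lemma 15.1). It says that if $F\ge0$ is locally Riemann integrable and $\int_{X_0}^\infty F(X)X^{-s-1}dX$ has a finite abscissa of convergence $\sigma$, then the function defined by this integral is singular at the point $s=\sigma$.

Put $S(X)=\sum_{\lambda_k\le X}(-1)^kd_{n_k}$. For $\Re s>\frac12$
$$
L(s)=s\int_{1/24}^\infty S(X)X^{-s-1}dX .
$$
Suppose that Theorem 1 is false. Then for each $\varepsilon>0$ there is $X_0\ge1$ such that $S(X)\le\varepsilon X^{s_0}$ for all $X\ge X_0$. For $\Re s>\frac12$ we have
$$
\int_{X_0}^\infty\frac{\varepsilon X^{s_0}-S(X)}{X^{s+1}}\,dX=\frac{\varepsilon X_0^{s_0-s}}{s-s_0}-\frac{L(s)}s+\int_{1/24}^{X_0}\frac{S(X)}{X^{s+1}}\,dX .
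$$
By Lemma 4 the right-hand side is regular at every real $s>s_0$. By Landau's theorem the integral on the left converges for all these $s$. So the identity holds for them, and both sides are nonnegative. Multiplying by $s-s_0$, we find
$$
\limsup_{s\to s_0+}\,(s-s_0)L(s)\le s_0\varepsilon .
$$
For small $\varepsilon$ this contradicts Lemma 4, and Theorem 1 follows.

{\bf 10.\,\,\, The proof of Theorem 2.}\,\,\,
By Theorem 1 there are $c_1>0$ and infinitely many $N$ such that
\begin{equation}
\sum_{n_k\le N}(-1)^kd_{n_k}\ge c_1N^{s_0}. \label{BIG}
\end{equation}
On the other hand, $\sum_{0<n_k\le N}n_k^{-\beta_0}\le c_2N^{s_0}$ with an absolute constant $c_2$. So statement 1 holds with any positive $c_0<c_1/c_2$.

The terms with $|d_{n_k}|\le n_k^{-0.3}$ contribute $O(N^{1/5})$ to (\ref{BIG}), and each of the other terms contributes at most $1$. As $s_0>\frac15$, the number of these other terms is at least $\frac{c_1}2N^{s_0}$ when $N$ is large. This gives statement 2.

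{\bf 11.\,\,\, The proof of Theorem 3.}\,\,\,
Write $\widehat\mu_J(t)=\int_Je(tx)\,d\mu(x)$. Suppose that $\widehat\mu_J(t)\ll(1+|t|)^{-\beta}$; we may assume that $\beta_0<\beta<\frac12$. Choose a word $v$ ending in $01$ such that $I=I_v$ lies in the interior of $J$. By (\ref{rec}) we have $|u_v|\le\frac13$. So (\ref{grow}) and (\ref{LAM}) give $\varphi_{\kappa_0}(u_v)\ne0$.

We first transfer the decay from $J$ to $I$. For a large $t$ put $\delta=(\log t)^{-2}$. Let $\chi$ be the continuous function which equals $1$ on $I$, vanishes outside the $\delta$-neighbourhood of $I$, and is linear in between. Its Fourier transform at $y$ is $O(\delta^{-1}(1+y^2)^{-1})$. Convolving it with $\widehat\mu_J$, we get
$$
\int\chi(x)e(tx)\,d\mu(x)\ll\delta^{-1}t^{-\beta}.
$$
Let $p/q$ be an endpoint of $I$. By (\ref{size}), for $n\ge|v|$ its neighbours in $F_n$ are at distance at least $\frac1{(n+1)q^2}$ from it. So the $\delta$-neighbourhood of $p/q$ has $\mu$-measure $O(2^{-1/(q^2\delta)})$, which decays faster than any power of $t$. Hence
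$$
\widehat\mu_I(t)\ll t^{-\beta}\log^2t .
$$
It follows that the function
$$
\int_IW_s\,d\mu=e\Bigl(-\frac1{48}\Bigr)\frac{\Gamma(s)}{(2\pi)^s}\sum_k(-1)^k\,\widehat\mu_I(\lambda_k)\,\lambda_k^{-s}
$$
continues holomorphically from $\Re s>\frac12$ to the half-plane $\Re s>\frac12-\beta$, which contains $s_0$.

Now integrate the identity of Lemma 2 over $I$. The term $V_s$ and the finitely many words shorter than $v$ give a function holomorphic in $\Omega$. By (\ref{self}) and (\ref{TAIL}) the remaining words give $b_vZ_s(u_v)$. We know that $\Delta(\kappa_0)=0$, $A(s_0)\ne0$ and $\varphi_{\kappa_0}(u_v)\ne0$. So by (\ref{ZS}) the function $b_vZ_s(u_v)$ has a pole at $s_0$. This contradiction proves Theorem 3.

\end{document}
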